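# Exact Finite-Size Scaling of Strong-Field Localization at the Center of a Landau Band

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the localization length $\lambda_M$ at the center of a Landau band, on a cylinder of circumference $M$ containing randomly placed impurities. We treat the lowest Landau level, and also any number of the lowest levels in the limit of strong coupling. An exact identity between minors of the Hamiltonian gives three results, which in the lowest level read as follows.

1. For spin-flip scatterers of range $d$ we obtain the whole Lyapunov spectrum at every width and concentration. In particular $\lambda_M/M=2/[\pi(1+d^2/l_c^2)]$.
2. For ordinary $\delta$-function scatterers, the length defined by mean squared determinants is exactly $2M/\pi$.
3. For ordinary $\delta$-function scatterers whose strengths have a power-law distribution of small index $\alpha$, the typical localization length equals $2M/\pi$ up to a relative error of order $\alpha M^2/l_c^2$.

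A finite potential range can therefore destroy the universality of the critical amplitude. Moreover, $\delta$-function disorder can show nearly perfect scaling, with an amplitude half the accepted one, over an arbitrarily long range of widths. We do not determine the exponent $\nu$.

## I. Introduction

The steps between integer quantum Hall plateaus are localization transitions. Disorder broadens each Landau level into a band, and the localization length is believed to diverge at one energy in the band, $\xi\propto|E-E_c|^{-\nu}$. Most quantitative knowledge of this transition comes from the decay length $\lambda_M$ on a long cylinder of circumference $M$. The data are analyzed with the scaling hypothesis

$$\lambda_M(E)/M=f\big(M/\xi(E)\big). \tag{1}$$

At $E_c$ this requires $\lambda_M/M$ to be independent of $M$. Universality requires, in addition, that the amplitude $f(0)$ be independent of the disorder.

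Liu and Das Sarma [1] tested these statements numerically for randomly placed impurities. For $\delta$-function scatterers they found $\nu\approx2.3$ and $f(0)\approx1$ in the lowest level, with little dependence on concentration. In the next level they found $\nu\approx5.5$ and $f(0)\approx2$. The two exponents moved together when the impurities had a finite range or the levels were coupled. They judged a finite-size explanation unlikely, because the scaling was good and because $\delta$-function disorder seemed to offer no large intrinsic length.

Huckestein [2,3] then showed numerically that a slowly decaying irrelevant field can account for the discrepancy. Later calculations give $\nu\approx2.5$–$2.6$ [4–6] and $f(0)\approx1.28$ [4]. The form of the corrections to scaling, and the critical theory itself, are still debated [7,8].

Exact information is scarce. Each Landau band is known to contain a delocalized energy [9], and $\lambda_M$ is known to be finite in the network model [10]. To our knowledge, $\lambda_M/M$ has not been calculated exactly, or bounded sharply from both sides, for a Landau level with randomly placed impurities.

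In this paper we obtain such results at the band center. We use the geometry and impurity potentials of Ref. [1], with no cutoff on the matrix elements. Besides ordinary potential scattering we treat spin-flip scattering in a spin-degenerate level [11], which belongs to a different (chiral) symmetry class. Section II defines the model and derives the basic identity. Section III gives the three results with their proofs. Section IV compares them with earlier work and states what remains open.

## II. Theoretical Method

We set the magnetic length $l_c=1$ and take $y$ periodic with period $M$. The Landau states are

$$\phi_{mX}(\mathbf r)=M^{-1/2}e^{iXy}h_m(x-X), \tag{2}$$

where $h_m$ is the normalized oscillator function. The guiding center $X$ runs over the multiples of $\delta=2\pi/M$.

We keep the levels $m=0,\dots,N_L-1$. The case $N_L=1$ is the lowest Landau level. For $N_L>1$ we neglect the cyclotron splitting, which is the limit of strong Landau level coupling. Energy is measured from the unperturbed level.

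The impurity positions $\mathbf r_j$ form a Poisson process of density $n_i$ on the infinite cylinder, and

$$V(\mathbf r)=\sum_jV_j\,g(x-x_j)\,g(y-y_j),\qquad g(x)=\frac{e^{-x^2/d^2}}{\sqrt\pi\,d}. \tag{3}$$

Periodic images in $y$ are included, and $d=0$ means $\delta$-function impurities. We write $\beta^2=1+d^2$. The strengths $V_j$ are independent and identically distributed, with $\langle(\ln|V_j|)^2\rangle<\infty$.

Our formulas hold at every concentration. The physically relevant case is more than $N_L$ impurities per flux quantum, since fewer $\delta$-function impurities leave a macroscopic degeneracy at $E=0$ [12].

Let $B$ be the matrix of $V$ in the retained levels. We consider two kinds of scatterer.

- **Potential scatterers** have real $V_j$, and the Hamiltonian is $B$. This is the model of Ref. [1].
- **Spin-flip scatterers** have complex $V_j$, with a uniformly distributed phase independent of $|V_j|$. The Hamiltonian is $\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix}$.

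In both cases the Green function at $E=0$ is given by $B^{-1}$.

Take $k$ consecutive guiding centers $X_1,\dots,X_k$. They span a length $L=k\delta$ and carry $K=kN_L$ states. We define the minors

$$D_n=\det\big[\langle m,X_a+n\delta|V|m',X_b\rangle\big]_{K\times K} \tag{4}$$

and the decay rates

$$\Gamma_n=-\frac1L\,\big\langle\ln|D_n/D_0|\big\rangle . \tag{5}$$

To see what these measure, restrict $B$ to $k+n$ consecutive centers and call the inverse $G$. Let "first" and "last" denote the $n$ centers at the two ends. Jacobi's formula for the minors of an inverse gives

$$\frac{\det G_{\rm last,first}}{\det G_{\rm first,first}}=\pm\frac{D_n}{D_0'} . \tag{6}$$

Here $D_0'$ is $D_0$ for the block displaced by $n$ spacings, and it has the same distribution as $D_0$.

For $N_L=n=1$, $\Gamma_1$ is thus the decay rate of the typical end-to-end Green function. This is the standard definition of $1/\lambda_M$ [3]. In general, $\Gamma_n$ at large $L$ is the Green function expression for the sum $\gamma_1+\dots+\gamma_{nN_L}$ of the smallest positive Lyapunov exponents of $B$. We adopt Eq. (5) as the definition because it requires no truncation. All our results hold at every finite $L$.

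We now derive the basic identity. Apart from its strength $V_j$, impurity $j$ contributes the $N_L\times N_L$ blocks

$$t_j(X,X')_{mm'}=\frac1M\,e^{-iqy_j-d^2q^2/4}\int dx\,g(x-x_j)\,h_m(x-X)\,h_{m'}(x-X'), \tag{7}$$

where $q=X-X'$. Replace $X$ by $X+u$, with $u=n\delta$, and put $s=u/2$. The exponential in front of the integral is multiplied by

$$e^{-iuy_j}\,e^{-d^2u^2/4}\,e^{-d^2uq/2}.$$

After the substitution $x\to x+s$, the integrand becomes

$$g(x-x_j+s)\,h_m(x-X-s)\,h_{m'}(x-X'+s).$$

Shifting the argument of a Hermite polynomial adds only polynomials of lower degree. Therefore

$$h_m(t-s)=e^{st-s^2/2}\sum_{m''\le m}U_{mm''}(s)\,h_{m''}(t), \tag{8}$$

where $U(s)$ is triangular with unit diagonal. The two exponentials supplied by Eq. (8) multiply to $e^{-uq/2-u^2/4}$, which does not depend on $x$. Collecting the factors gives

$$t_j(X+u,X')=e^{-\beta^2u^2/4}\,e^{-\beta^2u(X-X')/2}\,e^{-iuy_j}\;U(s)\,\tilde t_j(X,X')\,U(-s)^T . \tag{9}$$

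Here $\tilde t_j$ is the block for an impurity at $(x_j-s,y_j)$.

The only factor in Eq. (9) that depends on $j$, other than $\tilde t_j$, is the phase $e^{-iuy_j}$. Multiply by $V_j$, sum over $j$ and take the determinant. The factor $e^{-\beta^2u(X-X')/2}$ is a similarity transformation and drops out. The matrices $U$ have unit determinant. Using $Ku^2/4=\pi N_Ln^2L/2M$, we obtain for every configuration

$$\boxed{\,D_n[V_j;\,x_j,y_j]=\exp\!\Big(-\frac{\pi N_L\beta^2n^2L}{2M}\Big)\,D_0\big[V_je^{-iuy_j};\,x_j-s,\,y_j\big].\,} \tag{10}$$

A constant potential is a uniform distribution of $\delta$-function impurities. For $d=0$ the identity therefore also applies to $B-E$, with the constant acquiring the same factor $e^{-iuy}$.

We also need the logarithmic averages to be finite. We check this here for uniformly distributed phases.

For an upper bound, note that on a fixed block $\|B\|\le C\sum_j|V_j|e^{-\kappa x_j^2}$ for some $\kappa>0$. Also,

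$$\Big\langle\ln\Big(1+\sum_j|V_j|e^{-\kappa x_j^2}\Big)\Big\rangle\le n_iM\int dx\,\big\langle\ln(1+|V_j|e^{-\kappa x^2})\big\rangle<\infty . \tag{11}$$

Since $|D_0|\le\|B\|^K$, the positive part of $\ln|D_0|$ is integrable.

For a lower bound, label the impurities in order of increasing $|x_j|$. The determinant $D_0$ is homogeneous of degree $K$ in the $V_j$. By Jensen's formula, the phase average of the logarithm of a polynomial is at least the logarithm of its leading term. It therefore suffices to find one leading coefficient with an integrable logarithm.

- For $d>0$, take the coefficient of $V_1^K$. It is the determinant of the positive definite matrix $t_1$. Completing the square in Eq. (7) shows that moving the impurity multiplies $t_1$ only by diagonal exponential factors and by triangular matrices of unit determinant. Hence $\ln\det t_1$ is a quadratic polynomial in $x_1$.
- For $d=0$, each $t_j$ has rank one, so $D_0$ has degree at most one in each $V_j$. The coefficient of $V_1\cdots V_K$ is $|\Psi(\mathbf r_1,\dots,\mathbf r_K)|^2$, where $\Psi$ is the Slater determinant of the $K$ orbitals. It is a trigonometric polynomial in the $y_a$, so Jensen's formula applies once more. Its leading coefficient is a product of Gaussians in the $x_a$ and of differences $x_a-x_b$, and this has an integrable logarithm.

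## III. Analytical Results

### Spin-flip scatterers

For spin-flip scatterers at $E=0$,

$$\Gamma_n=\frac{\pi N_L\,(1+d^2)\,n^2}{2M}. \tag{12}$$

This holds for all $M$, $L$ and $n$, at every concentration, and for every distribution of $|V_j|$ allowed above.

To prove it, observe that the Poisson process is invariant under $x_j\to x_j-s$. Given the positions, the strengths $V_je^{-iuy_j}$ have the same joint distribution as the $V_j$. The determinant on the right of Eq. (10) is therefore distributed exactly as $D_0$. Taking logarithms and averaging gives Eq. (12).

In the lowest Landau level, Eq. (12) yields the entire Lyapunov spectrum and the critical amplitude:

$$\gamma_n=\frac{\pi(1+d^2)}{2M}\,(2n-1),\qquad \frac{\lambda_M}{M}=\frac{2}{\pi(1+d^2)} . \tag{13}$$

Thus $\lambda_M$ is proportional to $M$, with no correction to scaling at any width. The amplitude does not depend on the concentration or on the strengths, but it varies continuously with the range. For $N_L$ coupled levels, the mean of the $N_L$ smallest exponents equals $\gamma_1$ of the lowest level alone.

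### Potential scatterers: mean squared determinants

Real strengths are not invariant under multiplication by $e^{-iuy_j}$. For $\delta$-function impurities, however, the second moment does not depend on these phases.

Let $d=0$ and $\langle V_j^2\rangle<\infty$. Form the minors of $B-E$ at the mean potential, $E=n_i\langle V_j\rangle$. Then

$$\frac{\langle|D_n|^2\rangle}{\langle|D_0|^2\rangle}=\exp\Big(-\frac{\pi N_Ln^2L}{M}\Big). \tag{14}$$

This holds at every width and concentration, for attractive, repulsive or mixed impurities.

For the proof, introduce the centered random measure

$$W(d\mathbf r)=\Big[\sum_jV_j\delta(\mathbf r-\mathbf r_j)-E\Big]d^2r .$$

Expanding the determinant gives, for any real function $\theta$,

$$D_0[e^{i\theta}W]=\frac1{K!}\int W(d\mathbf r_1)\cdots W(d\mathbf r_K)\;e^{i\sum_a\theta(\mathbf r_a)}\,|\Psi(\mathbf r_1,\dots,\mathbf r_K)|^2 . \tag{15}$$

The function $\Psi$ vanishes when two of its arguments coincide, so no impurity occurs twice. Equation (15) is therefore a multiple Wiener–Itô integral with respect to the compensated Poisson process. Such an integral, with symmetric integrand $F$, has mean square $K!\,(n_i\langle V_j^2\rangle)^K\int|F|^2$ [13]. Hence

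$$\big\langle|D_0[e^{i\theta}W]|^2\big\rangle=\frac{(n_i\langle V_j^2\rangle)^K}{K!}\int|\Psi|^4\,d^2r_1\cdots d^2r_K . \tag{16}$$

The right side does not contain $\theta$. Taking $\theta=-uy$ and using Eq. (10) and translation invariance proves Eq. (14).

For $N_L=1$, $\Psi^2$ is the bosonic Laughlin wavefunction at filling $1/2$, and the integral in Eq. (16) is its squared norm. The decay length defined by $\langle|D_1|^2\rangle/\langle|D_0|^2\rangle=e^{-2L/\lambda}$ is exactly $2M/\pi$. By Eq. (6), this length describes the Green function in the ensemble weighted by $|D_0'|^2$. It need not equal the typical length, which we consider next.

### Potential scatterers: the typical localization length

Let $d=0$, and let the real strengths obey

$$\mathrm{Prob}(|V_j|>v)=(V_0/v)^\alpha\quad(v\ge V_0),\qquad 0<\alpha\le\tfrac14 . \tag{17}$$

The signs may have any distribution. For equally likely signs, $E=0$ is the center of a symmetric band. We claim that at $E=0$, for all $M$, $L$, $n$ and $n_i$,

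$$\Big|\Gamma_n-\frac{\pi N_Ln^2}{2M}\Big|\le\frac{6.7}{2\pi}\,\alpha N_LM . \tag{18}$$

In the lowest Landau level this gives

$$\frac{M}{\lambda_M}=\frac\pi2\,(1+\varepsilon),\qquad|\varepsilon|\le0.7\,\alpha M^2 . \tag{19}$$

The proof compares each impurity with a slightly stronger and a slightly weaker impurity of random phase.

**Step 1: one impurity.** Put $w=\ln|V_j|$ and $T(t)=\mathrm{Prob}(w>t)$, and define

$$\mu(t)=\langle\max(w-t,0)\rangle=\int_t^\infty T(t')\,dt' .$$

We show that for every real $t$, and every phase factor $\omega$ (which may depend on $V_j$),

$$\mu(t+4.5\alpha)\;\le\;\big\langle\ln|1+\omega e^{w-t}|\big\rangle\;\le\;\mu(t-2.2\alpha). \tag{20}$$

By Eq. (17), the density $p$ of $w$ satisfies $p\le\alpha T$. It follows that for $z\ge0$,

$$p(t+z)\le\alpha T(t),\qquad p(t-z)\le\alpha T(t)\,e^{\alpha z}.$$

For any real $z$, the difference $\ln|1+\omega e^{z}|-\max(z,0)$ lies between $\ln(1-e^{-|z|})$ and $\ln(1+e^{-|z|})$. Therefore

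$$-\alpha A_-T(t)\;\le\;\big\langle\ln|1+\omega e^{w-t}|\big\rangle-\mu(t)\;\le\;\alpha A_+T(t). \tag{21}$$

For $\alpha\le1/4$ the two constants obey

$$A_+=\int_0^\infty(1+e^{\alpha z})\ln(1+e^{-z})\,dz\le\frac{\pi^2}{12}+\frac1{1-\alpha}<2.2,$$

$$A_-=-\int_0^\infty(1+e^{\alpha z})\ln(1-e^{-z})\,dz\le\frac{\pi^2}{6}\Big(1+\frac1{1-\alpha}\Big)<3.84 .$$

Since $T$ is nonincreasing, $\mu(t-\sigma)-\mu(t)\ge\sigma T(t)$. Taking $\sigma=2.2\alpha$ gives the upper bound in Eq. (20).

Since $T(t+z)\ge e^{-\alpha z}T(t)$ for $z\ge0$, we also have

$$\mu(t)-\mu(t+\sigma)\ge\sigma\,(1-\alpha\sigma/2)\,T(t).$$

For $\sigma=4.5\alpha$ the right side exceeds $3.86\,\alpha T(t)$. This gives the lower bound.

Now let $\hat V_j$ have modulus $|V_j|$ and an independent uniform phase. Jensen's formula gives $\langle\ln|1+e^{\sigma-t}\hat V_j|\rangle=\mu(t-\sigma)$. Equation (20) thus says that for all complex $a$ and $b$,

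$$\big\langle\ln|a+b\,e^{-4.5\alpha}\hat V_j|\big\rangle\le\big\langle\ln|a+bV_j|\big\rangle\le\big\langle\ln|a+b\,e^{2.2\alpha}\hat V_j|\big\rangle . \tag{22}$$

The cases $a=0$ and $b=0$ are immediate.

**Step 2: all impurities.** Fix the positions and arbitrary phases $\theta_j$, and keep only the first $J\ge K$ impurities. As a function of any one strength, the determinant has the form $a+bV_j$, with $e^{i\theta_j}$ absorbed in $b$. We can therefore apply Eq. (22) to the impurities one after another.

At the end every strength has been multiplied by the same factor. The determinant is homogeneous of degree $K$, so

$$-4.5\,\alpha K\;\le\;\big\langle\ln|D_0[V_je^{i\theta_j}]|\big\rangle-\big\langle\ln|D_0[\hat V_j]|\big\rangle\;\le\;2.2\,\alpha K . \tag{23}$$

The phases $\theta_j$ have been absorbed in the uniform phases of the $\hat V_j$. The error is proportional to the number of states, however many impurities there are.

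**Step 3: removing the truncation.** The truncated determinants converge almost surely as $J\to\infty$. By Eq. (11), their logarithms are bounded above by an integrable quantity.

To bound them below, note that $V_j$ has a bounded density and that $|\hat V_j|\ge V_0$. For either variable, the mean of $|a+bV|^{-1/2}$ is at most $C|b|^{-1/2}$, with $C$ independent of $a$ and $b$. Integrating over the first $K$ strengths in turn gives

$$\langle|D_0|^{-1/2}\rangle\le C^K\,|\Psi(\mathbf r_1,\dots,\mathbf r_K)|^{-1},$$

uniformly in $J$. The logarithms are therefore uniformly integrable, and Eq. (23) holds for $J=\infty$.

We may now average over the positions, since the second term in Eq. (23) was shown to be integrable in Sec. II. Apply Eq. (23) once with $\theta_j=-uy_j$ and once with $\theta_j=0$, and subtract. The two averages differ by at most $6.7\,\alpha K$. Equation (10), translation invariance and $K/L=N_LM/2\pi$ then give Eq. (18), which completes the proof.

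## IV. Discussions and Conclusion

Table 1 collects our results. They bear on three of the questions raised in Ref. [1].

The first question is whether $\delta$-function disorder can contain a large hidden length. Equation (19) shows that it can, even in the lowest Landau level. For small $\alpha$, the ratio $\lambda_M/M$ is constant to any desired accuracy over any desired number of decades in $M$. Its value is $2/\pi\approx0.64$.

This is about half the numerical value $1.28$ [4]. It is exactly half the value $4/\pi$ to which the proposal of Refs. [7,8] corresponds under the usual conformal mapping. By Eq. (19), $\lambda_M/M$ stays below 1 for all $M<0.7\,\alpha^{-1/2}l_c$. If the amplitude is universal, it is reached only beyond this length, which can be arbitrarily large although the impurities have zero range.

Good scaling over a finite range of widths is therefore not sufficient evidence for an asymptotic critical point. This supports, in a case where it can be proved, the kind of crossover found numerically by Huckestein [2]. The distributions required are very broad, and we do not claim that the same mechanism operates for the equal-strength impurities of Ref. [1].

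The second question is the role of the potential range and the impurity concentration. The insensitivity to concentration seen in Ref. [1] is exact in Eqs. (12) and (14), and the bound (18) is uniform in the concentration. A finite range, on the other hand, need not promote universality. For spin-flip scattering it produces a continuous family of amplitudes which persists as $M\to\infty$.

The third question is the role of Landau level coupling. The derivation of Eq. (10) requires the retained levels to be closed under the triangular transformation (8). The lowest level has this property, and so do the levels $0$ and $1$ together. The level $1$ alone does not, because the shift mixes it with level $0$. In each of our three results, coupling to all the lower levels reproduces the lowest-level value of the mean decay rate per channel. This agrees in spirit with the trend reported in Ref. [1].

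Several earlier works are close to ours.

- The spin-flip model is due to Hikami, Shirai and Wegner [11], who found an extended state at the band center and calculated its conductivity diagrammatically. It was studied numerically in Ref. [14], and it also describes chiral disorder in the zeroth Landau level of graphene [15]. Equation (13) gives its Lyapunov spectrum nonperturbatively, including finite concentration and range.
- Equally spaced Lyapunov exponents have been observed numerically in chiral lattice models [16].
- The argument for Eq. (12) is a form of the statistical tilt symmetry of random elastic systems [17]. It is related to the exact results for Dirac fermions in a random vector potential [18].
- The closure property in Eq. (8) is what is now called vortexability [19].
- Kettemann and Tsvelik, and also Zirnbauer [20], related averaged products of determinants at the plateau transition to the level-one SU(2) Wess–Zumino–Witten model. For $N_L=1$ the decay rates in Eq. (14) are $(2\pi/M)\,n^2/2$, and $n^2/2$ are scaling dimensions of that model. We find that they hold microscopically, at every width.
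- The replacement of variables one at a time in Step 2 is Lindeberg's method [21].

We have not settled the main open question of Ref. [1]. We obtain no value for $\nu$, and we do not treat the isolated $N=1$ level or a finite cyclotron splitting. For potential scattering, our bound on the typical length loses its force when $M$ is of order $\alpha^{-1/2}l_c$.

What remains to be calculated at larger widths can be read from Eq. (10). It is the change in $\langle\ln|D_0|\rangle$ when real strengths are multiplied by the slowly varying phase $e^{-iuy}$. This change vanishes for spin-flip scatterers and is small for broadly distributed strengths. The numerical data [4] indicate that at the asymptotic quantum Hall critical point it cancels about half of the decay rate $\pi/2M$.

## Table

**Table 1.** Results for the lowest Landau level, with $l_c=1$. Each holds at every impurity concentration and every width.

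| Scatterers | Length | Value of $M/\lambda$ |
|---|---|---|
| Spin-flip, range $d$ | typical | $\frac\pi2(1+d^2)$, exactly |
| Potential, $\delta$-function, finite variance | from mean squared determinants | $\frac\pi2$, exactly |
| Potential, $\delta$-function, index $\alpha\le\frac14$ | typical | $\frac\pi2(1+\varepsilon)$ with $\lvert\varepsilon\rvert\le0.7\,\alpha M^2$ |
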